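\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\bq}{\begin{equation}}
\newcommand{\eq}{\end{equation}}
\newcommand{\calA}{\mathcal A}
\newcommand{\calC}{\mathcal C}
\newcommand{\calE}{\mathcal E}
\newcommand{\calF}{\mathcal F}
\newcommand{\calH}{\mathcal H}
\newcommand{\calI}{\mathcal I}
\newcommand{\calS}{\mathcal S}
\newcommand{\calZ}{\mathcal Z}

\title[Damped Euler--Poisson flows at arbitrary voltage]{Global large smooth solutions and overdamped limits for the bipolar Euler--Poisson system in a device with arbitrary applied voltage}
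\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We study the damped isothermal Euler--Poisson system for one or two carriers in a bounded domain of any dimension, whose boundary components are contacts or insulating walls. The flows are irrotational when contacts are present. The doping profile, the time-dependent applied voltage and the initial data may all be large. We prove that, for sufficiently strong damping, the classical solution is global and stays uniformly away from vacuum. On every interval of slow time, however late it begins, the densities and currents follow the drift-diffusion system with explicit pointwise errors. For insulated or weakly biased devices, all these solutions converge exponentially to a steady state, and the overdamped limit is uniform in time. The existence proof uses no steady state and no Lyapunov functional. It combines a hyperbolic estimate at the scale of the mean free path with a locally uniform diffusion approximation that holds up to the boundary.
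\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the isothermal hydrodynamic model of a semiconductor device \cite{Blo70,MRS90}:
\bq\label{eq:main}
\begin{aligned}
&\pa_t\rho_i+\nabla\cdot(\rho_iu_i)=0,\qquad t>0,\ x\in\Omega,\ i=1,2,\\
&\pa_t(\rho_iu_i)+\nabla\cdot(\rho_iu_i\otimes u_i)+\nabla\rho_i+z_i\rho_i\nabla\phi=-\nu\kappa_i\rho_iu_i,\\
&-\Delta\phi=\textstyle\sum_iz_i\rho_i+b.
\end{aligned}
\eq
The two carriers have densities $\rho_i>0$, velocities $u_i$ and charges $z_1=1$, $z_2=-1$. The function $\phi$ is the electrostatic potential and $b$ is the doping profile. The parameter $\nu$ is the damping strength, and the constants $\kappa_i\ge1$ allow for different mobilities. Deleting the second carrier gives the unipolar model, to which all our results also apply.

The domain $\Omega$ is a connected open subset, with smooth boundary, of a flat torus of dimension $d\ge1$. This includes smooth bounded domains of $\R^d$, the slab $(0,1)\times\T^{d-1}$, and the torus itself. Each component of $\pa\Omega$ belongs either to the contacts $\Gamma_D$ or to the insulating part $\Gamma_N$. Either set may be empty. With $n$ the outer normal, we impose
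\bq\label{eq:bc}
\begin{aligned}
&\rho_ie^{|u_i|^2/2}=\rho_i^D(x),\qquad \phi=\phi^D(t/\nu,x)&&\text{on }\Gamma_D,\\
&u_i\cdot n=0,\qquad \pa_n\phi=0&&\text{on }\Gamma_N,
\end{aligned}
\eq
and
\bq\label{eq:ini}
(\rho_i,u_i)|_{t=0}=(\rho_{i,0},u_{i,0}).
\eq
Thus a contact is a reservoir that fixes the potential and the total enthalpy $\log\rho_i+\frac12|u_i|^2$. If $\Gamma_D=\emptyset$, we normalize $\int_\Omega\phi\,dx=0$.

We call $(\Omega,\Gamma_D,\kappa_i,b,\rho_i^D,\phi^D)$ the \emph{device}. We assume that $b$ and $\rho^D_i>0$ are smooth on $\overline\Omega$, and that $\phi^D$ is smooth on $[0,\infty)\times\overline\Omega$ and bounded with all its derivatives. There is no condition on the size or the sign of $b$ and $\phi^D$. Only the values of $\rho_i^D$ and $\phi^D$ on $\Gamma_D$ matter, so we take $\phi^D=0$ near $\Gamma_N$, and $(\rho^D_i,\phi^D)=(1,0)$ if $\Gamma_D=\emptyset$.

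In the slow time $s=t/\nu$, the formal limit of \eqref{eq:main}--\eqref{eq:bc} as $\nu\to\infty$ is the drift-diffusion system
\bq\label{eq:dd}
\begin{aligned}
&\pa_s\bar\rho_i+\nabla\cdot\bar J_i=0,\qquad \kappa_i\bar J_i=-\nabla\bar\rho_i-z_i\bar\rho_i\nabla\bar\phi,\qquad -\Delta\bar\phi=\textstyle\sum_iz_i\bar\rho_i+b,\\
&\bar\rho_i=\rho_i^D,\quad\bar\phi=\phi^D\quad\text{on }\Gamma_D,\qquad \bar J_i\cdot n=\pa_n\bar\phi=0\quad\text{on }\Gamma_N.
\end{aligned}
\eq
Our aim is to show that strong damping prevents singularities for all time in a device under operating conditions, and that \eqref{eq:dd} describes the device throughout. The obstacle is that an applied voltage feeds energy into the system. The free energy is not monotone, and the total dissipation is infinite. There is also no distinguished state to perturb from: at large voltage, the current--voltage curve of \eqref{eq:dd} can have several branches, as the asymptotic analysis in \cite{Ste89} shows.

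We recall the related results. The limit $\nu\to\infty$ was justified for one-dimensional entropy solutions in \cite{MN95,Nat96}, for smooth periodic solutions on finite intervals of slow time in \cite{Yon04}, and by relative energy methods in \cite{AT22,LT17}. Global smooth solutions near steady states were constructed in \cite{GS06,HMW03}. In particular, Guo and Strauss \cite{GS06} allow large doping profiles, for an insulated three-dimensional domain and for an interval with contacts. Nishibata and Suzuki \cite{NS10} obtained global solutions and the relaxation limit for large data, for one carrier on an interval with a small boundary voltage. Steady multidimensional potential flows through contacts were studied by Degond and Markowich \cite{DM93}.

In several dimensions, the large-data theory began with Peng's work \cite{Pen24} on the damped isothermal Euler equations. Choi and Jung \cite{CJ26} treated the Euler--Poisson system on $\T^d$ for $2\le d\le4$, and Peng, Shou and Xu \cite{PSX26} treated it on $\R^d$ for $d\le5$. Both papers concern one carrier and constant doping, without a boundary. They transfer the maximum principle of the limit equation to the hyperbolic density. Their Sobolev estimates close because the solution tends to a constant with time-integrable dissipation.

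The present paper starts from \cite{CJ26} and keeps the idea of comparing with a drift-diffusion density, but replaces the estimates. This allows us to treat boundaries, two carriers, arbitrary doping and arbitrary voltage in every dimension. To our knowledge, global classical solutions with large data were not known in multidimensional domains with boundary, nor at large voltage in any dimension.

\subsection{Main results}

Fix an integer $m>\frac d2+1$, and write
\[
\calC^m(I):=\bigcap_{k=0}^mC^k(I;H^{m-k}(\Omega)),\qquad \omega(u)_{jk}:=\pa_ku_j-\pa_ju_k .
\]
We say that the data \eqref{eq:ini} are \emph{admissible of size $M\ge1$} if the following conditions hold.
\begin{enumerate}
\item[(H1)] $\|\rho_{i,0}\|_{H^m}+\|u_{i,0}\|_{H^m}\le M$ and $M^{-1}\le\rho_{i,0}\le M$.
\item[(H2)] The conditions \eqref{eq:bc} and their time derivatives of order at most $m-1$, computed from the equations, hold at $t=0$.
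\item[(H3)] If $\Gamma_D=\emptyset$, then $\int_\Omega(\sum_iz_i\rho_{i,0}+b)\,dx=0$. If $\Gamma_D\ne\emptyset$, then $\omega(u_{i,0})=0$ in $\Omega$ and $|u_{i,0}|\le M/\nu$ on $\Gamma_D$.
\end{enumerate}
Condition (H2) is necessary for a solution in $\calC^m$. The data may depend on $\nu$. When $\Gamma_D\neq\emptyset$, a solution always means an irrotational solution.

Our first result is global existence.

\begin{theorem}\label{thm:main}
For every device and every $M\ge1$, there exist $\nu_0,K\ge1$ with the following property. For $\nu\ge\nu_0$ and admissible data of size $M$, the problem \eqref{eq:main}--\eqref{eq:ini} has a unique global solution $(\rho_i,u_i)\in\calC^m([0,\infty))$, and
\[
K^{-1}\le\rho_i(t,x)\le K,\qquad t\ge0,\ x\in\overline\Omega .
\]
Moreover, for every $\alpha\in(0,1)$ there is $C$, depending only on $\alpha$, $m$, $M$ and the device, such that
\bq\label{eq:main-bd}
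\|\rho_i(t)\|_{C^\alpha}+\|u_i(t)\|_{C^\alpha}\le C,\qquad
\|u_i(t)-e^{-\nu\kappa_it}u_{i,0}\|_{L^\infty}\le C\nu^{-\alpha},\qquad t\ge0 .
\eq
\end{theorem}

\begin{remark}\label{rem:data}
Large admissible data are easy to construct. Suppose that $\rho_1^D\rho_2^D$ is constant on $\Gamma_D$, which is the usual mass action law; no condition is needed for one carrier. Solving a Poisson--Boltzmann problem then gives a \emph{thermal equilibrium} \cite{GG86,MRS90}:
\[
u_i=0,\qquad\rho_i^e=e^{\mu_i-z_i\phi^e},\qquad\mu_i\text{ constant},\qquad\rho_i^e=\rho_i^D\text{ on }\Gamma_D .
\]
If $\Gamma_D=\emptyset$, there is exactly one for each neutral choice of positive masses.

Let $d\le3$ and $m=3$. Let $\zeta$ be smooth and locally constant near $\pa\Omega$, and suppose that $\phi^D(0)=\phi^e+\zeta$ on $\Gamma_D$. Take smooth positive $\rho_{i,0}$, equal to $\rho^e_i$ near $\pa\Omega$, with $\sum_iz_i(\rho_{i,0}-\rho_i^e)=-\Delta\zeta$. Take $u_{i,0}\in C_c^\infty(\Omega)$, irrotational if $\Gamma_D\neq\emptyset$. Near $\pa\Omega$ and at $t=0$ we have $\pa_t\rho_i=\pa_t^2\rho_i=0$, $\pa_tu_i=0$ and $\pa_t^2u_i=-z_i\nabla\pa_t\phi$. Hence these data are admissible for every $\nu$. The velocities may be supersonic, and for two carriers the densities can be prescribed at will on any compact subset of $\Omega$.

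In any dimension, one may also start from equilibrium and switch on an arbitrary voltage smoothly.
\end{remark}

\begin{remark}
Some restrictions at the contacts are natural for classical solutions. Where $\Gamma_D$ meets $\Gamma_N$ on a smooth boundary, even $\nabla\phi$ is in general unbounded, so we keep the two parts separate. A rotational flow would need extra data on the unknown inflow part of $\Gamma_D$, so we use potential flows, as in \cite{DM93}.

Finally, for potential flows with $d\ge2$, one cannot prescribe $\rho_i$ itself. Linearize in $\{x_1>0\}$ at $\rho=1$, $u=ce_1$, with $0<c<1$. For every $k>0$, the perturbation
\[
\rho'=\phi'=0,\qquad u'=\nabla\big(e^{(ck-\nu\kappa)t-kx_1}\cos kx_2\big)
\]
solves the linearized problem, which is therefore ill-posed in the sense of Hadamard. Prescribing the total enthalpy, as is done for gas pipelines \cite{EG23}, removes these modes. By Theorem \ref{thm:main2}, it gives $\rho_i=\rho^D_i+O(\nu^{-2})$ on $\Gamma_D$ for $t\ge\nu$.
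\end{remark}

Our second result is the overdamped limit. We write $J_i:=\nu\rho_iu_i$ for the rescaled flux.

\begin{theorem}\label{thm:main2}
Let $(\rho_i,u_i)$ be as in Theorem \ref{thm:main}, and let $s_0\ge0$. Let $\bar\rho_i$ solve \eqref{eq:dd} for $s\ge s_0$, with $\bar\rho_i(s_0)=\rho_i(\nu s_0)$. Then, for every $\alpha\in(0,1)$,
\bq\label{eq:den-err}
\|\rho_i(\nu s)-\bar\rho_i(s)\|_{L^\infty}+\|\nabla\phi(\nu s)-\nabla\bar\phi(s)\|_{L^\infty}\le Ce^{C(s-s_0)}\nu^{-\alpha},\qquad s\ge s_0 .
\eq
Moreover, for $0<\delta<S$ and $D:=[s_0+\delta,s_0+S]\times\overline\Omega$,
\bq\label{eq:flux-err}
\|J_i(\nu\,\cdot)-\bar J_i\|_{L^2(D)}\le C_{\delta,S}\,\nu^{-\alpha},\qquad
\|J_i(\nu\,\cdot)-\bar J_i\|_{C(D)}\le C_{\delta,S}\,\nu^{-\frac1{d+3}} .
\eq
The constants are independent of $\nu$ and of $s_0$.
\end{theorem}

\begin{remark}
The last estimate holds up to the boundary, so it gives convergence of the current through each contact. At large voltage, \eqref{eq:dd} may have unstable states, and one cannot expect a single drift-diffusion trajectory to remain accurate forever. This is why the theorem is formulated uniformly in the starting time. For constant doping on the torus, the density estimate of \cite{CJ26} is sharper, with rate $\nu^{-1}$ in Sobolev norms. We do not obtain the endpoint $\alpha=1$.
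\end{remark}

For small voltage, a single trajectory suffices.

\begin{theorem}\label{thm:main3}
Assume that either
\begin{enumerate}
\item[(a)] $\Gamma_D=\emptyset$, or
\item[(b)] $\Gamma_D\ne\emptyset$ and $\phi^D=\phi^e+\lambda U$ on $\Gamma_D$, where $\phi^e$ is a thermal equilibrium potential, $U=U(x)$ is smooth, and $|\lambda|\le\lambda_0$. Here $\lambda_0>0$ is a small constant independent of $M$ and $\nu$.
\end{enumerate}
Then, after increasing $\nu_0$, there is for each $\nu\ge\nu_0$ a stationary solution $(\rho_i^*,u_i^*)$ such that the solutions of Theorem \ref{thm:main} satisfy
\[
\|\rho_i(t)-\rho_i^*\|_{L^\infty}+\|u_i(t)-u_i^*\|_{L^\infty}\le Ce^{-ct/\nu},\qquad t\ge0 .
\]
It is determined by the masses in case (a), and is independent of the data in case (b). If $\bar\rho_i$ solves \eqref{eq:dd} with $\bar\rho_i(0)=\rho_{i,0}$, then
\[
\sup_{s\ge0}\|\rho_i(\nu s)-\bar\rho_i(s)\|_{L^\infty}\le C\nu^{-c}.
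\]
The constants $c,C>0$ do not depend on $\nu$.
\end{theorem}

\subsection{Ideas of the proof}

Set $\e:=1/\nu$. Besides the slow variables $(s,x)$, we use the fast variables
\[
\tau=\nu t=s/\e^2,\qquad y=\nu x\in\Omega_\e:=\e^{-1}\Omega .
\]
In the fast variables the damping is of order one, the domain is large and almost flat, and the electric force is $O(\e)$. We never estimate a global Sobolev norm. We only control a quantity $X$ that measures, on unit balls of $\Omega_\e$, the derivatives of $\log\rho_i$ and the velocity minus its initial layer. The bootstrap assumption is $X\le\e^{1/2}$, which makes all quadratic terms $O(\e)$. The proof has three steps.

First, we bound $X$ by the $L^2$ norm of the velocity on unit space-time cells. This is a damping estimate in the spirit of \cite{MZ05}, in Kato's uniformly local spaces \cite{Kat75}. We differentiate only along the flow of the initial layer, which preserves the boundary conditions. The other derivatives are recovered from the divergence and the curl, as in \cite{Sch86}. At the contacts, a symmetrization based on the total enthalpy makes the energy flux vanish for inflow and outflow alike.

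Second, we prove that the linear damped acoustic system with merely bounded sources is within $O(\e^\alpha)$ of the heat equation on \emph{every} unit cell, for all $\alpha<1$ and all times. Comparisons of this kind in global Hilbert norms are classical, see e.g. \cite{CH03}, but localizing them would cost a large power of $\e$. We split in the time frequency, which commutes with the boundary conditions. Low frequencies are handled by $L^p$ resolvent bounds, and high frequencies by exponential weights. This gives $X\le C\e^\alpha$, and improves the bootstrap because we may take $\alpha>\frac12$. Borrowing large-scale regularity from a limit equation is an idea from homogenization \cite{AL87}.

These two steps use neither the number of carriers nor the sign of the coupling. They show that, for large $\nu$, no singularity forms while the densities remain in a fixed compact subset of $(0,\infty)$.

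Third, we keep the densities in such a set. The system \eqref{eq:dd} has an absorbing range of densities for any doping and voltage. We restart the comparison at regular intervals of slow time, and the absorbing property prevents the errors from accumulating. A related use of a parabolic limit, for semilinear damped wave equations, appears in \cite{Zel04}.

\subsection{Organization of the paper}

Section \ref{sec:pre} contains the local theory and the linear tools. The hyperbolic estimates are proved in Section \ref{sec:apri}. Section \ref{sec:aux} treats the drift-diffusion system, the diffusion approximation and the comparison estimate. Theorems \ref{thm:main}, \ref{thm:main2} and \ref{thm:main3} are proved in Sections \ref{sec:p1}, \ref{sec:p2} and \ref{sec:p3}.

\section{Preliminaries}\label{sec:pre}

A function keeps its name in the original, slow and fast variables. The same convention applies to $\Gamma_D$ and $\Gamma_N$. We extend $n$ to a smooth vector field on $\overline\Omega$.

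\subsection{Local well-posedness}

We use the classical local theory in the following form.

\begin{theorem}\label{thm:lwp}
Fix $\nu$. Let $\ell_i(t,x)$ be smooth vector fields, bounded with all derivatives, that vanish on $\Gamma_D$ and are tangent to $\Gamma_N$. For admissible data with $|u_{i,0}-\ell_i(0)|\le\frac12$, the problem \eqref{eq:main}--\eqref{eq:ini} has a unique local solution in $\calC^m$. It can be continued as long as $\|(\rho_i,u_i)\|_{H^m}$ and $\|1/\rho_i\|_{L^\infty}$ stay bounded and $|u_i-\ell_i|\le\frac12$.
\end{theorem}

We indicate how this reduces to standard problems. If $\Gamma_D=\emptyset$, each carrier solves the Euler equations with the slip condition \cite{Sch86}, with a force $\nabla\phi$ that is one derivative smoother than the densities; see also \cite{GS06}.

If $\Gamma_D\neq\emptyset$, drop the index $i$ and write $u=e^{-\nu\kappa t}H+\nabla\psi$, where $H$ is the smooth tangential harmonic field in the Hodge decomposition of $u_0$. The momentum equation becomes Bernoulli's law
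\[
\pa_t\psi+\nu\kappa\psi+\tfrac12|u|^2+\log\rho+z\phi=0 .
\]
The continuity equation becomes a scalar wave equation for $\psi\in\calC^{m+1}$,
\[
\pa_t^2\psi+2u\cdot\nabla\pa_t\psi-(I-u\otimes u):\nabla^2\psi=F(t,x,\nabla_{t,x}\psi,\nabla_{t,x}\phi).
\]
On $\Gamma_D$, \eqref{eq:bc} reads $\pa_t\psi+\nu\kappa\psi=-\log\rho^D-z\phi^D$, which prescribes $\psi$. On $\Gamma_N$ we have the conormal condition $\pa_n\psi=0$. In coordinates moving with $\ell$ the domain is unchanged, and the spatial part is coercive because $|u-\ell|<1$. This is the setting of the iteration schemes in \cite{DH85,Koc93}. The field is again of lower order, since $\Delta\pa_t\phi=\nabla\cdot\sum_iz_i\rho_iu_i$.

\subsection{Functional inequalities}

In the fast variables, $\pa$ denotes derivatives in $(\tau,y)$, and we set
\[
\|F\|_{H^k_\ul}:=\sup_{y_0\in\Omega_\e}\|F\|_{H^k(B_1(y_0)\cap\Omega_\e)},\qquad
[F]_k(\tau):=\sum_{j=0}^k\|\pa_\tau^jF(\tau)\|_{H^{k-j}_\ul}.
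\]
A \emph{cell} is a set $(\tau_0,\tau_0+1)\times(B_1(y_0)\cap\Omega_\e)$ with $y_0\in\Omega_\e$. We define
\[
\langle F\rangle_T:=\sup_{\text{cells }\mathsf C}\Big(\int_{\mathsf C\cap\{0<\tau<T\}}|F|^2\,dy\,d\tau\Big)^{1/2}.
\]
To localize energy estimates we use, for $0<\theta\le1$,
\[
W(y):=e^{-\theta\operatorname{dist}(y,y_0)},\qquad\|F\|_W^2:=\int_{\Omega_\e}W|F|^2\,dy .
\]
Then $|\nabla W|\le\theta W$ and $\frac12\|F\|_{L^2_\ul}\le\sup_{y_0}\|F\|_W\le C_\theta\|F\|_{L^2_\ul}$.

\begin{lemma}\label{lem:ul}
The following estimates hold with constants independent of $T$ and of small $\e$.
\begin{enumerate}
\item[(i)] $\|F\|_{L^2_\ul}\le C\e^{-d/p}\|F\|_{L^p(\Omega)}$ for $2\le p\le\infty$, and $\|\nabla_yF\|_{H^{m-1}_\ul}\le C\e\|F\|_{H^m(\Omega)}$.
\item[(ii)] $\|F\|_{L^\infty}\le C[F]_{m-1}$. If $k\in\{m-1,m\}$ and $|\beta|+|\beta'|\le k$, then $\|\pa^\beta F\,\pa^{\beta'}G\|_{L^2_\ul}\le C[F]_k[G]_k$.
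\item[(iii)] If $V$ is tangent to $\Gamma_N$ and normal to $\Gamma_D$, then for $k\ge1$,
\[
\|V\|_{H^k_\ul}\le C\big(\|V\|_{L^2_\ul}+\|\nabla_y\cdot V\|_{H^{k-1}_\ul}+\|\omega(V)\|_{H^{k-1}_\ul}\big).
\]
\item[(iv)] For $0<\eta<1$,
\[
\sup_{[0,T]}[F]_{m-1}\le[F]_{m-1}(0)+\eta\sup_{[0,T]}[F]_m+C_\eta\langle F\rangle_T .
\]
\item[(v)] For $j+k\le m$, the potential in \eqref{eq:main}--\eqref{eq:bc} satisfies
\[
\|\pa_\tau^j\nabla_y\phi\|_{H^k_\ul}\le C\e\Big(1+\sum_i\|\pa_\tau^j\rho_i\|_{H^k_\ul}\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The boundaries $\pa\Omega_\e$ are uniformly smooth, so the local Sobolev and elliptic inequalities hold uniformly in $\e$.

The first bound in (i) is H\"older's inequality. For the second, apply it to $\nabla_y^kF=\e^k\nabla_x^kF$, $1\le k\le m$, with $d/p=\min\{k-1,d/2\}$, and use $H^{m-k}(\Omega)\subset L^p(\Omega)$. Part (ii) is the Sobolev embedding and product rule, since $m-1>d/2$. Part (iii) follows by induction on $k$ from the classical div--curl estimate \cite{Schw95}, applied to $V$ times a cutoff at unit scale.

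In (iv), for $\tau\le\eta$ we integrate from time zero. For $\tau>\eta$, interpolation in $y$ reduces the claim to bounding $\|\pa_\tau^jF(\tau)\|_{L^2_\ul}$ for $j\le m-1$. This follows by interpolation in time on $[\tau-\eta,\tau]$, for functions with values in $L^2(B_1(y_0)\cap\Omega_\e)$.

For (v), the function $\psi=\pa_\tau^j(\phi-\phi^D)$ satisfies homogeneous boundary conditions and
\[
-\Delta_x\psi=F:=\pa_\tau^j\Big(\sum_iz_i\rho_i+b+\Delta_x\phi^D\Big).
\]
The Green function obeys $|\nabla_xG(x,x')|\le C|x-x'|^{1-d}$, see \cite{Kra67}. This bound is integrable, so Minkowski's inequality gives $\|\nabla_x\psi\|_{L^2_\ul}\le C\|F\|_{L^2_\ul}$. Now apply (iii) to $\nabla_y\psi=\e\nabla_x\psi$, whose divergence in $y$ is $-\e^2F$.
\end{proof}

In the slow variables, let $\nabla^*G$ be the functional $\varphi\mapsto\int_\Omega G\cdot\nabla\varphi\,dx$ on test functions vanishing on $\Gamma_D$. Thus $\nabla^*G=-\nabla\cdot G$ when $G\cdot n=0$ on $\Gamma_N$. The operator $A:=\nabla^*\nabla$ is $-\Delta$ with the Dirichlet condition on $\Gamma_D$ and the Neumann condition on $\Gamma_N$. For fixed $\kappa\ge1$, put
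\[
L:=1+\kappa^{-1}A,\qquad\calS(f,g)(s):=\int_0^se^{-(s-s')L}\big(f+\kappa^{-1}\nabla^*g\big)(s')\,ds' .
\]
The operator $A$ generates an analytic semigroup of angle $\pi/2$ on $L^p(\Omega)$, and $(1+A)^{1/2}$ has domain $\{\varphi\in W^{1,p}:\varphi|_{\Gamma_D}=0\}$. We shall use the following standard bounds; see \cite{Ama93,Hen81,See72}.

\begin{lemma}\label{lem:heat}
For $1<p<\infty$, $j,k\in\{0,1\}$, $|\mu|\ge1$ and $|\arg\mu|\le3\pi/4$,
\bq\label{eq:res}
\|\nabla^j(\mu+A)^{-1}(\nabla^*)^k\|_{L^p\to L^p}\le C_p|\mu|^{\frac{j+k}2-1}.
\eq
We have $\|e^{-sL}\|_{L^\infty\to L^\infty}\le e^{-s}$ and, for $d<p<\infty$ and $k\in\{0,1\}$,
\bq\label{eq:heat}
\|e^{-sL}(\nabla^*)^k\|_{L^p\to L^\infty}\le C_p\,s^{-\frac k2-\frac d{2p}}e^{-s/2}.
\eq
For every $\alpha\in(0,1)$, the map $\calS$ is bounded from $L^\infty\times L^\infty$ to the parabolic H\"older space $C^{\alpha/2,\alpha}([0,\infty)\times\overline\Omega)$.
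\end{lemma}

\section{A priori estimates}\label{sec:apri}

In this section all derivatives are taken in the fast variables. Fix $K\ge M$. Constants may depend on the device, $m$, $M$ and $K$, but not on $\e$ or on the length of the time interval. We take $\e$ small in terms of the same quantities. We treat one carrier at a time and usually omit the index $i$. With $a:=\log\rho$ and $E:=-z\nabla\phi$, the equations are
\bq\label{eq:fast}
\pa_\tau a+u\cdot\nabla a+\nabla\cdot u=0,\qquad\pa_\tau u+u\cdot\nabla u+\nabla a+\kappa u=E .
\eq

\subsection{Initial layer and symmetric form}

Extend $u_0$ to the torus in $H^m$, and let $\tilde u$ be its mollification at unit scale in $y$. Since $u_0$ is $C\e$-Lipschitz in $y$, we have $|\tilde u-u_0|\le C\e$ and $|\nabla^k\tilde u|\le C_k\e$ for $k\ge1$. Let $\chi_D$ and $\chi_N$ be uniformly smooth cutoffs, equal to $1$ within $y$-distance $1$ of $\Gamma_D$ and $\Gamma_N$ respectively, and to $0$ beyond distance $2$. Define
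\[
\ell_0:=(1-\chi_D)\tilde u-\chi_N(\tilde u\cdot n)n,\qquad\ell:=e^{-\kappa\tau}\ell_0,\qquad v:=u-\ell .
\]
Then $\ell$ vanishes near $\Gamma_D$ and is tangent to $\Gamma_N$. By (H2) and (H3), $|\tilde u|\le C\e$ on the support of $\chi_D$, and $|\tilde u\cdot n|\le C\e$ on that of $\chi_N$. Together with Lemma \ref{lem:ul}(i), this gives
\bq\label{eq:layer}
|\ell_0|\le C,\qquad|\nabla^k\ell_0|\le C_k\e\quad(k\ge1),\qquad\|v(0)\|_{H^m_\ul}+\|\nabla a(0)\|_{H^{m-1}_\ul}\le C\e .
\eq
With $Z:=\pa_\tau+\ell\cdot\nabla$, the system \eqref{eq:fast} becomes
\bq\label{eq:av}
Za+v\cdot\nabla a+\nabla\cdot v=-\nabla\cdot\ell,\qquad Zv+v\cdot\nabla v+\nabla a+\kappa v=E-u\cdot\nabla\ell .
\eq

Our bootstrap quantity is the continuous nondecreasing function
\[
X(\tau):=\e+\sum_i\sup_{[0,\tau]}\big([v_i]_m+[\pa a_i]_{m-1}\big).
\]
Compute $\pa_\tau^j(a,v)(0)$ from \eqref{eq:av} for $j=1,\dots,m$ in turn, using \eqref{eq:layer} and Lemma \ref{lem:ul}(v). Each is $O(\e)$ in $H^{m-j}_\ul$, so
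\bq\label{eq:X0}
X(0)\le C\e .
\eq
From now on we assume that the solution exists for $0\le\tau\le T$ and satisfies there
\bq\label{eq:boot}
K^{-1}\le\rho_i\le K,\qquad X(T)\le\e^{1/2}.
\eq
We write $F=O_k(\e)$ if $[F]_k\le C\e$ on $[0,T]$. By Lemma \ref{lem:ul}, we have $|v|+|\pa v|+|\pa a|\le CX$ and $E=O_m(\e)$.

Let $\sigma=1$ if $\Gamma_D\ne\emptyset$, and $\sigma=0$ otherwise. Set
\[
a^D:=\log\rho^D,\qquad q:=a+\sigma\big(\tfrac12|v|^2-a^D\big),\qquad P:=I-\sigma\,v\otimes v .
\]
The boundary conditions are now linear:
\bq\label{eq:qv-bc}
q=0\quad\text{on }\Gamma_D,\qquad v\cdot n=0\quad\text{on }\Gamma_N .
\eq
We claim that
\bq\label{eq:qv}
\begin{aligned}
Zq+(1+\sigma)v\cdot\nabla q+P:\nabla v&=F_1,\\
Zv+(1-\sigma)v\cdot\nabla v+\nabla q+\kappa v&=F_2,
\end{aligned}
\eq
where
\[
F_2=E-u\cdot\nabla\ell+\sigma\big(\omega(\ell)v-\nabla a^D\big),\qquad
F_1=-\nabla\cdot\ell+\sigma\big(v\cdot F_2-\kappa|v|^2-u\cdot\nabla a^D\big).
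\]
For $\sigma=0$ this is \eqref{eq:av}. For $\sigma=1$ we have $\omega(v)=-\omega(\ell)$, hence $v\cdot\nabla v=\nabla\frac12|v|^2-\omega(\ell)v$. This gives the second equation. The first follows by substituting the second into
\[
(Z+v\cdot\nabla)q=-\nabla\cdot u+v\cdot Zv+(v\otimes v):\nabla v-u\cdot\nabla a^D .
\]
Since $X^2\le\e$, we have $F_1,F_2=O_m(\e)$ and $\pa(q-a)=O_{m-1}(\e)$. Below the top order, the quasilinear terms can also be moved to the right:
\bq\label{eq:qv-low}
Zq+\nabla\cdot v=O_{m-1}(\e),\qquad Zv+\nabla q+\kappa v=O_{m-1}(\e).
\eq

\subsection{Top-order hyperbolic estimate}

\begin{proposition}\label{prop:damp}
Under \eqref{eq:boot}, we have $X(T)\le C\big(\e+\sum_i\langle v_i\rangle_T\big)$.
\end{proposition}

\begin{proof}
Put $Y:=\e+\sup_{[0,T]}[v]_{m-1}$. We shall prove that
\bq\label{eq:goal}
[v]_m+[\pa a]_{m-1}\le CY\quad\text{on }[0,T].
\eq
The proposition then follows from \eqref{eq:X0} and Lemma \ref{lem:ul}(iv) with $\eta$ small.

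\medskip
\noindent{\bf Step 1. Vorticity and tangential trace.}
We first show that
\bq\label{eq:vort}
\omega(v)=O_{m-1}(\e).
\eq
For $\sigma=1$ this follows from \eqref{eq:layer}. For $\sigma=0$, the field $u$ is tangent to the whole boundary, and $\omega=\omega(u)$ solves
\[
(\pa_\tau+u\cdot\nabla+\kappa)\omega=-\omega\nabla u-(\nabla u)^T\omega .
\]
Apply $\pa_y^\beta$ with $|\beta|\le m-1$. Since $[\nabla u]_{m-1}\le CX$, the right side and the commutator are $O(X^2)$ in $L^2_\ul$. Therefore
\[
\frac{d}{d\tau}\|\pa_y^\beta\omega\|_W^2+(2\kappa-C\theta-CX)\|\pa_y^\beta\omega\|_W^2\le C_\theta\,\e\|\pa_y^\beta\omega\|_W .
\]
For small $\theta$ this gives $\|\omega\|_{H^{m-1}_\ul}\le C\e$. The time derivatives are then estimated successively from $\pa_\tau\omega=-\ell\cdot\nabla\omega-\kappa\omega+O_{m-2}(\e)$. This proves \eqref{eq:vort}.

Next, let $\tilde v$ solve $\pa_\tau\tilde v+\kappa\tilde v=F_2$ with $\tilde v(0)=v(0)$. Then $\tilde v=O_m(\e)$. On $\Gamma_D$ we have $\sigma=1$, $Z=\pa_\tau$, and $\nabla q$ is normal. The second equation of \eqref{eq:qv} thus shows that
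\bq\label{eq:tan}
v-\tilde v\ \text{ is normal to }\Gamma_D .
\eq

\medskip
\noindent{\bf Step 2. Differentiation along the layer.}
For a vector field $V$, let $\calZ V:=ZV+(V\cdot Zn)n$. On $\Gamma_N$ we have $\calZ V\cdot n=Z(V\cdot n)$, and near $\Gamma_D$ we have $\calZ=\pa_\tau$. Since $Z$ is tangent to the boundary, the pairs
\[
Q_k:=Z^kq,\qquad V_k:=\calZ^kv
\]
satisfy \eqref{eq:qv-bc}. The coefficients of $[Z,\nabla]$ and of $\calZ-Z$ are $O(\e)$ together with all their derivatives, and $q$ enters the commutators only through its derivatives. Hence \eqref{eq:qv-low} and \eqref{eq:vort} give, for $0\le k\le m-1$,
\bq\label{eq:QV-low}
Q_{k+1}+\nabla\cdot V_k,\qquad V_{k+1}+\nabla Q_k+\kappa V_k,\qquad\omega(V_k)\quad\text{are all }O_{m-1-k}(\e).
\eq
At the top order we use \eqref{eq:qv}. The additional commutators are bounded by $CX^2$ in $L^2_\ul$, by Lemma \ref{lem:ul}(ii) applied to $\pa v$ and $\pa q$. Writing $Z':=Z+(1-\sigma)v\cdot\nabla$, we obtain
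\bq\label{eq:QV-top}
\begin{aligned}
ZQ_m+(1+\sigma)v\cdot\nabla Q_m+P:\nabla V_m&=O_0(\e),\\
Z'V_m+\nabla Q_m+\kappa V_m&=O_0(\e).
\end{aligned}
\eq
The pair $(Q_m,V_m)$ is only in $L^2$. The integrations by parts below are justified by replacing the last application of $(Z,\calZ)$ with a difference quotient along its flow, which preserves \eqref{eq:qv-bc}.

\medskip
\noindent{\bf Step 3. Weighted energy.}
Define
\[
\calE:=\int_{\Omega_\e}W\big(Q_m^2+PV_m\cdot V_m\big)dy,\qquad\calI:=\int_{\Omega_\e}WV_m\cdot V_{m-1}\,dy,
\]
and note that $\frac12I\le P\le I$. Multiply the equations \eqref{eq:QV-top} by $2WQ_m$ and $2WPV_m$. The resulting boundary flux is $W$ times the normal component of
\[
\ell\,(Q_m^2+PV_m\cdot V_m)+(1+\sigma)vQ_m^2+(1-\sigma)v|V_m|^2+2Q_mPV_m .
\]
It vanishes on $\Gamma_D$, where $\ell=0$, $Q_m=0$ and $\sigma=1$. It vanishes on $\Gamma_N$, where $\ell$, $v$ and $V_m$ are tangent and $Pn=n$. Derivatives of $W$ produce a factor $\theta$, while $\nabla\ell$, $\nabla v$ and $\pa P$ are $O(\e^{1/2})$. Hence
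\bq\label{eq:E}
\frac{d\calE}{d\tau}+\|V_m\|_W^2\le C(\theta+\e^{1/2})\calE+C_\theta\e^2,
\eq
where $C$ does not depend on $\theta$.

The field $Z'$ is also tangent to the boundary, so
\[
\frac{d\calI}{d\tau}\le\int W\big(Z'V_m\cdot V_{m-1}+V_m\cdot Z'V_{m-1}\big)dy+C\|V_m\|_W\|V_{m-1}\|_W .
\]
Here $Z'V_{m-1}=V_m+O_0(\e)$ and $\|V_{m-1}\|_W\le C_\theta Y$. We substitute $Z'V_m$ from \eqref{eq:QV-top}. Since $Q_mV_{m-1}\cdot n=0$ on the boundary,
\[
-\int W\nabla Q_m\cdot V_{m-1}\,dy=\int WQ_m\nabla\cdot V_{m-1}\,dy+\int Q_m\nabla W\cdot V_{m-1}\,dy .
\]
By \eqref{eq:QV-low}, $\nabla\cdot V_{m-1}=-Q_m+O_0(\e)$. Young's inequality gives
\bq\label{eq:I}
\frac{d\calI}{d\tau}+\frac12\|Q_m\|_W^2\le C\|V_m\|_W^2+C_\theta Y^2 .
\eq

Let $\calF:=\calE+\delta\calI$. Choose first $\delta$, then $\theta$, and then $\e$ small. From \eqref{eq:E} and \eqref{eq:I},
\[
|\calF-\calE|\le\tfrac12\calE+CY^2,\qquad\frac{d\calF}{d\tau}+c\calF\le CY^2 .
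\]
Since $\calF(0)\le C\e^2$ and the center $y_0$ of the weight is arbitrary, we conclude that
\bq\label{eq:top}
\|Q_m\|_{L^2_\ul}+\|V_m\|_{L^2_\ul}\le CY .
\eq

\medskip
\noindent{\bf Step 4. The remaining derivatives.}
We show by downward induction on $k$ that
\[
\|V_k\|_{H^{m-k}_\ul}\le CY\quad(0\le k\le m),\qquad\|Q_k\|_{H^{m-k}_\ul}\le CY\quad(1\le k\le m).
\]
The case $k=m$ is \eqref{eq:top}. Let $k\le m-1$. By the definition of $Y$, we have $\|V_k\|_{H^{m-k-1}_\ul}\le CY$. The induction hypothesis and \eqref{eq:QV-low} then bound $\nabla Q_k$, $\nabla\cdot V_k$ and $\omega(V_k)$ by $CY$ in $H^{m-k-1}_\ul$. If $k\ge1$, they also give
\[
\|Q_k\|_{L^2_\ul}\le\|\nabla\cdot V_{k-1}\|_{L^2_\ul}+C\e\le CY .
\]
By \eqref{eq:tan}, Lemma \ref{lem:ul}(iii) applies to $V_k-\chi_D\pa_\tau^k\tilde v$. This completes the induction.

The difference $V_k-\pa_\tau^kv$ is a combination, with smooth bounded coefficients, of derivatives of $v$ of order at most $k$ that contain fewer than $k$ time derivatives. An upward induction on $k$ therefore gives $[v]_m\le CY$. Finally, the second equation of \eqref{eq:qv-low} bounds $[\nabla q]_{m-1}$, and then the first bounds $[\pa_\tau q]_{m-1}$. This proves \eqref{eq:goal}.
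\end{proof}

\subsection{Estimate during the initial layer}

The layer $\ell$ is not small. The following rough bound controls its interaction with the rest of the solution.

\begin{proposition}\label{prop:rough}
Under \eqref{eq:boot}, we have $X(\tau)+\|\rho(\tau)-\rho_0\|_{L^\infty}\le C\e e^{\tau/2}$ for $0\le\tau\le T$.
\end{proposition}

\begin{proof}
The pair $(q-q(0),v)$ satisfies \eqref{eq:qv-bc}. Since $|\nabla q(0)|\le C\e$, it also satisfies \eqref{eq:qv-low} with right sides $O_0(\e)$. Therefore $\calE_0:=\|q-q(0)\|_W^2+\|v\|_W^2$ obeys
\[
\frac{d\calE_0}{d\tau}\le C(\theta+\e)\calE_0+C_\theta\e^2,\qquad\calE_0(0)\le C_\theta\e^2 .
\]
Choosing $C(\theta+\e)\le1$ gives $\|v(\tau)\|_{L^2_\ul}\le C\e e^{\tau/2}$. Proposition \ref{prop:damp} on $[0,\tau]$ yields the bound for $X$. Integrating $|\pa_\tau\rho|\le CX$ gives the bound for $\rho-\rho_0$.
\end{proof}

\section{Auxiliary density and comparison estimate}\label{sec:aux}

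From now on, spatial derivatives are taken in $x$ unless stated otherwise.

\subsection{The drift-diffusion system}

Bounds of the following kind are known in various settings \cite{CIL21,FI95,GG86}, and the sign argument below comes from that literature. We include a proof of the form we need.

\begin{proposition}\label{prop:dd}
Let $s_0\ge0$ and $R^{-1}\le\bar\rho_i(s_0)\le R$. If $\Gamma_D=\emptyset$, assume also that the total charge is zero and that the mean values of $\bar\rho_i(s_0)$ lie in $[M^{-1},M]$. Then \eqref{eq:dd} has a unique global bounded solution, and
\bq\label{eq:absorb}
\Lambda(R)^{-1}\le\bar\rho_i\le\Lambda(R)\quad\text{for }s\ge s_0,\qquad
K_0^{-1}\le\bar\rho_i\le K_0\quad\text{for }s\ge s_0+S(R).
\eq
For $s\ge s_0+\delta$, each derivative of the solution is bounded in terms of $R$ and $\delta$. All constants are independent of $s_0$. The constant $K_0$ is independent of $R$, and also of $M$ if $\Gamma_D\ne\emptyset$. The constants depend on $\phi^D$ only through bounds for it and its derivatives.
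\end{proposition}

\begin{proof}
Fix $p>\max\{d,2\}$. Elliptic regularity gives $\|\nabla\bar\phi\|_{L^\infty}\le C(1+\sum_i\|\bar\rho_i\|_{L^p})$. For each carrier, Duhamel's formula from a time $s_1\ge s_0$ reads
\bq\label{eq:mild}
\bar\rho(s)-\rho^D=e^{-(s-s_1)L}(\bar\rho(s_1)-\rho^D)+\int_{s_1}^se^{-(s-s')L}\Big(\bar\rho-\rho^D-\kappa^{-1}\nabla^*(\nabla\rho^D+z\bar\rho\nabla\bar\phi)\Big)ds' .
\eq
By \eqref{eq:heat}, a contraction argument in $L^\infty$ gives a unique local solution. It is nonnegative by the weak maximum principle. By parabolic regularity it is smooth up to the boundary for $s>s_0$, with bounds controlled by its supremum and the elapsed time.

\medskip
\noindent{\bf Upper bounds.}
Let $k:=\max_i\|\rho_i^D\|_{L^\infty}$ and $w_i:=(\bar\rho_i-k)_+$. Define $G$ by $G(0)=0$ and $G'(r)=(p-1)r(r-k)_+^{p-2}$. Test the $i$-th equation with $\kappa_iw_i^{p-1}$ and sum. Since $G(\bar\rho_i)\pa_n\bar\phi=0$ on $\pa\Omega$, we get
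\begin{align*}
\frac1p\frac d{ds}\sum_i\kappa_i\int w_i^p+\frac{4(p-1)}{p^2}\sum_i\int|\nabla w_i^{p/2}|^2
&=-\sum_iz_i\int\nabla G(\bar\rho_i)\cdot\nabla\bar\phi\\
&=-\int\big(G(\bar\rho_1)-G(\bar\rho_2)\big)(\bar\rho_1-\bar\rho_2+b).
\end{align*}
For one carrier, read $\bar\rho_2=0$. We have $G(\bar\rho_1)-G(\bar\rho_2)=\vartheta(\bar\rho_1-\bar\rho_2)$ with $0\le\vartheta\le G'(\bar\rho_1)+G'(\bar\rho_2)$. Also $-r(r+b)\le b^2/4$ for all real $r$. The right side is therefore at most $C\int(1+\sum_iw_i^{p-1})$.

If $\Gamma_D\neq\emptyset$, Poincar\'e's inequality gives $\int w_i^p\le C\int|\nabla w_i^{p/2}|^2$. If $\Gamma_D=\emptyset$, the same holds after adding $C\|w_i\|_{L^1}^p$, which is controlled by the conserved mass. By Young's inequality, $Y_p:=\sum_i\kappa_i\int w_i^p$ satisfies
\[
Y_p'+cY_p\le C,
\]
with $c$ and $C$ independent of $R$. Thus $\|\bar\rho_i\|_{L^p}$ and $\|\nabla\bar\phi\|_{L^\infty}$ are bounded in terms of $R$ for all $s\ge s_0$, and independently of $R$ for $s\ge s_0+S_1(R)$. Now apply \eqref{eq:heat} to \eqref{eq:mild}, first with $s_1=s_0$ and then with $s_1=s-1$. This gives global existence and both upper bounds.

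\medskip
\noindent{\bf Lower bounds.}
Each density solves the linear problem
\bq\label{eq:nondiv}
\kappa\pa_s\bar\rho=\Delta\bar\rho+z\nabla\bar\phi\cdot\nabla\bar\rho+z(\Delta\bar\phi)\bar\rho,\qquad\pa_n\bar\rho=0\ \text{ on }\Gamma_N,
\eq
whose coefficients are bounded. Comparison with a function of $s$ alone gives $\bar\rho\ge c(R)e^{-C(R)(s-s_0)}$. It remains to find a lower bound independent of $R$ for $s\ge s_0+S(R)$, where $S(R):=S_1(R)+3$.

For such $s$, all derivatives of the solution on $[s-1,s]\times\overline\Omega$ are bounded independently of $R$. Suppose that there is no uniform lower bound. Then a sequence of time translates of solutions converges to a smooth nonnegative solution of an equation of the form \eqref{eq:nondiv} on $[-1,0]\times\overline\Omega$, which vanishes at some point $(0,x_0)$. Since $\rho^D>0$, we have $x_0\notin\Gamma_D$. The strong maximum principle and Hopf's lemma force the limit to vanish identically at time $0$. This contradicts the boundary value if $\Gamma_D\neq\emptyset$, and the lower bound on the mass otherwise.
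\end{proof}

\subsection{A diffusion approximation on every cell}

The next lemma is the central linear estimate. It requires no spatial regularity of the sources and no decay in time.

\begin{lemma}\label{lem:lin}
Let $(w,J)\in C^1([0,\e^2T]\times\overline\Omega)$ vanish at $s=0$ and solve
\bq\label{eq:lin}
\begin{aligned}
&\pa_sw+w+\nabla\cdot J=f+\pa_sh,\qquad\e^2\pa_sJ+\kappa J+\nabla w=g,\\
&w=0\ \text{ on }\Gamma_D,\qquad J\cdot n=0\ \text{ on }\Gamma_N .
\end{aligned}
\eq
Suppose that $h(0)=0$ and that, pointwise,
\[
|f|+|g|+\e^{-1}|h|+\e|\pa_sh|\le N .
\]
Then, for every $\alpha\in(0,1)$,
\[
\langle w-\calS(f,g)\rangle_T+\e\langle J\rangle_T\le C_\alpha\e^\alpha N,
\]
where $C_\alpha$ is independent of $T$ and of small $\e$.
\end{lemma}

\begin{proof}
Extend all functions by zero to $s<0$. For $s>\e^2T$, extend $f$ and $g$ by zero, and let $h$ decrease linearly to zero over a time $\e^2$. The assumed bound persists with $2N$. Continue $(w,J)$ as the $L^2$ semigroup solution of \eqref{eq:lin}. Both components are damped, so it decays exponentially, and so does $\bar w:=\calS(f,g)$. We may therefore take Fourier transforms in $s$. Put
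\[
\zeta:=1+\ii\xi,\qquad\beta:=\kappa+\ii\e^2\xi,\qquad R:=(\zeta\beta+A)^{-1},\qquad\bar R:=(\zeta\kappa+A)^{-1}.
\]
Then
\bq\label{eq:four1}
\widehat w=R\big(\beta\widehat f+\ii\xi\beta\widehat h+\nabla^*\widehat g\big),\qquad
\widehat J=\beta^{-1}(\widehat g-\nabla\widehat w),\qquad
\widehat{\bar w}=\bar R\big(\kappa\widehat f+\nabla^*\widehat g\big).
\eq
The resolvent identity gives
\bq\label{eq:four2}
\widehat w-\widehat{\bar w}=-\ii\e^2\xi\zeta R\bar R\big(\kappa\widehat f+\nabla^*\widehat g\big)+\ii\e^2\xi R\widehat f+\ii\xi\beta R\widehat h .
\eq
Let $\chi\in C_c^\infty((-1,1))$ equal $1$ on $[-\frac12,\frac12]$. We split each function into a low part, with multiplier $\chi(\e^2\xi)$, and the remaining high part.

We use an elementary fact. Suppose an operator-valued symbol is supported in $|\xi|\le2^{j+1}$, and its derivatives of order $k\le2$ are bounded by $B2^{-jk}$. Then its inverse Fourier transform is bounded by $CB2^j(1+2^j|s|)^{-2}$, and so has $L^1$ norm at most $CB$.

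\medskip
\noindent{\bf Step 1. Low frequencies.}
Fix $p\ge2$ with $d/p<1-\alpha$. For $|\xi|\le\e^{-2}$, both $\zeta\beta$ and $\zeta\kappa$ lie in the region where \eqref{eq:res} holds, and have modulus comparable to $|\zeta|$. Let $\mathsf m(\xi)$ be the operator
\[
(\widehat f,\widehat g,\e^{-1}\widehat h)\mapsto(\widehat w-\widehat{\bar w},\e\widehat J)
\]
given by \eqref{eq:four1} and \eqref{eq:four2}. By \eqref{eq:res}, each of its entries has norm on $L^p(\Omega)$ at most
\[
C\big(\e+\e^2|\zeta|^{1/2}\big)\le C\e .
\]
Each derivative in $\xi$ gains a factor $|\zeta|^{-1}$, because $|\pa_\xi(\zeta\beta)|\le C$ and $\e^2\le C|\zeta|^{-1}$. Thus
\[
\big\|\pa_\xi^k\big(\chi(\e^2\xi)\mathsf m(\xi)\big)\big\|_{L^p\to L^p}\le C\e|\zeta|^{-k},\qquad k\le2 .
\]
There are $O(|\log\e|)$ dyadic pieces. Hence the low parts of $w-\bar w$ and $\e J$ are bounded by $C\e|\log\e|N$ in $L^\infty(\R;L^p(\Omega))$.

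The symbols $\bar R$ and $\bar R\nabla^*$ are of order $-\frac12$ on the whole line. Summing over $2^j\ge c\e^{-2}$ bounds the high part of $\bar w$ by $C\e N$ in the same space. By Lemma \ref{lem:ul}(i), all these terms have $L^2$ norm at most $C\e^{1-d/p}|\log\e|N\le C\e^\alpha N$ on each cell.

\medskip
\noindent{\bf Step 2. High frequencies.}
In the fast variables, $\mathbf w=(w,j):=(w,\e J)$ solves $\pa_\tau\mathbf w+\calA\mathbf w=\mathbf F$, where
\[
\calA(w,j):=(\e^2w-\nabla_y^*j,\ \kappa j+\nabla_yw),\qquad\mathbf F:=(\e^2f+\pa_\tau h,\ \e g),\qquad|\mathbf F|\le C\e N .
\]
Let $\eta$ be real with $|\eta|\ge\frac12$, and suppose that $(\ii\eta+\calA)(w_1,j_1)=(G_1,G_2)$. Pair the first equation with $w_1$ in $L^2(\Omega_\e)$, pair the second with $j_1$, and add the first identity to the complex conjugate of the second. The gradient terms cancel, leaving
\[
(\e^2+\ii\eta)\|w_1\|^2+(\kappa-\ii\eta)\|j_1\|^2=(G_1,w_1)+(j_1,G_2).
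\]
The real part controls $\|j_1\|^2$, and the imaginary part controls $\|w_1\|^2-\|j_1\|^2$. Hence $(\ii\eta+\calA)^{-1}$ is bounded on $L^2(\Omega_\e)$, uniformly in $\e$ and in $|\eta|\ge\frac12$.

Multiplication by $W^{1/2}$ preserves the domain of $\calA$, and conjugation by it changes $\calA$ by an operator of norm at most $C\theta$. For a fixed small $\theta$, the resolvent is therefore uniformly bounded in the norm $\|\cdot\|_W$ as well. It follows that
\[
\mathsf n(\eta):=(1-\chi(\eta))(\ii\eta+\calA)^{-1}
\]
and $\mathsf n'(\eta)$ are uniformly bounded on the Hilbert space $L^2(W\,dy)$. By Plancherel's theorem, the time multiplier $\mathsf n$ and its adjoint are bounded on $L^2((1+|\tau-\tau_0|^2)W\,dy\,d\tau)$. By duality, $\mathsf n$ is bounded on $L^2((1+|\tau-\tau_0|^2)^{-1}W\,dy\,d\tau)$.

The norm of $\mathbf F$ in the last space is at most $C\e N$, for every $(\tau_0,y_0)$. Hence the high part of $(w,\e J)$ has $L^2$ norm at most $C\e N$ on each cell. Together with Step 1, this proves the lemma.
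\end{proof}

\subsection{Comparison with the auxiliary density}

We return to a solution satisfying \eqref{eq:boot}. For each carrier, define
\[
r:=\rho e^{|v|^2/2},\qquad r_0:=r|_{s=0},\qquad\varpi:=r-\rho,\qquad g_1:=\nabla\varpi-\nabla\cdot(\rho u\otimes u).
\]
Then $r=\rho^D$ on $\Gamma_D$, and $\|r_0\|_{C^1(\overline\Omega)}\le C$ by \eqref{eq:X0}. With $J=\nu\rho u$, the system \eqref{eq:main} reads
\bq\label{eq:slow}
\pa_s\rho+\nabla\cdot J=0,\qquad\e^2\pa_sJ+\kappa J+\nabla r=-z\rho\nabla\phi+g_1 .
\eq
We have $|u|\le C(e^{-\tau}+X(\tau))$ and $|\nabla\rho|+|\nabla u|\le C\e^{-1}X(\tau)$. Using Proposition \ref{prop:rough} for the product $e^{-\tau}X(\tau)$, we obtain
\bq\label{eq:err}
|\varpi|+\e^2|\pa_s\varpi|\le CX(T)^2,\qquad|g_1|\le Ce^{-\tau/2}+C\e^{-1}X(T)^2 .
\eq

We define the auxiliary density by
\[
\tilde\rho:=r_0+\calS\big(\rho-r_0,\,-z\rho\nabla\phi-\nabla r_0\big).
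\]
It equals $\rho^D$ on $\Gamma_D$, and is a weak solution of
\bq\label{eq:aux}
\pa_s\tilde\rho+\kappa^{-1}\nabla^*(\nabla\tilde\rho+z\rho\nabla\phi)=\rho-\tilde\rho .
\eq
Since $|\nabla\phi|\le C$, Lemma \ref{lem:heat} gives
\bq\label{eq:aux-hol}
\|\tilde\rho(s)\|_{C^\alpha}\le C_\alpha,\qquad0<\alpha<1 .
\eq

\begin{proposition}\label{prop:improve}
Under \eqref{eq:boot}, for every $\alpha\in(0,1)$,
\[
X(T)+\sup_{0\le s\le\e^2T}\|\rho(s)-\tilde\rho(s)\|_{L^\infty}\le C_\alpha\e^\alpha .
\]
The smallness required of $\e$ does not depend on $\alpha$.
\end{proposition}

\begin{proof}
Set $w:=r-r_0$ and $J^\flat:=J-\nu e^{-\kappa\tau}\rho_0u_0$. These functions vanish at $s=0$. By \eqref{eq:slow}, the pair $(w,J^\flat)$ solves \eqref{eq:lin} with
\[
f=w,\qquad g=-z\rho\nabla\phi-\nabla r_0+g_1,\qquad
h=\varpi-\varpi|_{s=0}-\frac\e\kappa(1-e^{-\kappa\tau})\nabla\cdot(\rho_0u_0).
\]
By \eqref{eq:boot} and \eqref{eq:err}, Lemma \ref{lem:lin} applies with $N=C$. Hence
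\bq\label{eq:cell}
\langle w-\calS(f,g)\rangle_T+\e\langle J^\flat\rangle_T\le C_\alpha\e^\alpha .
\eq
Now
\[
\rho v=\e J^\flat+e^{-\kappa\tau}(\rho_0u_0-\rho\ell_0),
\]
and the last term is $O(\e)$ by \eqref{eq:layer} and Proposition \ref{prop:rough}. Thus $\langle v\rangle_T\le C_\alpha\e^\alpha$, and Proposition \ref{prop:damp} gives $X(T)\le C_\alpha\e^\alpha$.

On a cell, the oscillation of $w$ is at most $CX(T)$. That of $\calS(f,g)$ is at most $C_\alpha\e^\alpha$, by Lemma \ref{lem:heat}. So \eqref{eq:cell} implies the pointwise bound $|w-\calS(f,g)|\le C_\alpha\e^\alpha$; for $\tau\le1$ we use instead that both functions vanish initially. Finally,
\[
\rho-\tilde\rho=\big(w-\calS(f,g)\big)-\varpi+\calS(\varpi,g_1).
\]
By \eqref{eq:heat} and \eqref{eq:err}, for $d<p<\infty$,
\[
|\calS(\varpi,g_1)|\le C\e^{-1}X(T)^2+C\int_0^s(s-s')^{-\frac12-\frac d{2p}}e^{-s'/(2\e^2)}ds'\le C\big(\e^{2\alpha-1}+\e^{1-d/p}\big).
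\]
Since $\alpha$ may be taken close to $1$ and $p$ large, the proposition follows.
\end{proof}

\begin{proposition}\label{prop:comp}
Assume \eqref{eq:boot}, and let $0\le s_0\le\e^2T$. Let $\bar\rho_i$ solve \eqref{eq:dd} and agree with $\rho_i$ at the slow time $s_0$. Then, for every $\alpha\in(0,1)$,
\[
\sum_i\|\rho_i(s)-\bar\rho_i(s)\|_{L^\infty}\le C_\alpha e^{C(s-s_0)}\e^\alpha,\qquad s_0\le s\le\e^2T .
\]
The constants are independent of $s_0$.
\end{proposition}

\begin{proof}
Denote the left side by $\Theta(s)$. We have $\bar\rho_i\le\Lambda(K)$ by Proposition \ref{prop:dd}, and $\|\nabla\phi-\nabla\bar\phi\|_{L^\infty}\le C\Theta$ by elliptic regularity. The difference $\tilde\rho-\bar\rho$ vanishes on $\Gamma_D$. By \eqref{eq:aux}, it solves
\[
(\pa_s+L)(\tilde\rho-\bar\rho)=\rho-\bar\rho-z\kappa^{-1}\nabla^*(\rho\nabla\phi-\bar\rho\nabla\bar\phi).
\]
Apply Duhamel's formula from $s_0$, with \eqref{eq:heat} for $p=2d$. Using Proposition \ref{prop:improve} at the times $s_0$ and $s$, we find
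\[
\Theta(s)\le C_\alpha\e^\alpha+C\int_{s_0}^s(s-s')^{-3/4}\Theta(s')\,ds' .
\]
The singular Gronwall lemma \cite{Hen81} concludes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:p1}

\subsection{Global existence}

With the notation of Proposition \ref{prop:dd}, set
\[
R:=\max\{M,2K_0\},\qquad S:=S(R),\qquad K:=2\Lambda(R).
\]
We may assume that $\Lambda(R)\ge R$. These numbers depend only on the device and on $M$.

By \eqref{eq:X0}, for small $\e$ the inequalities \eqref{eq:boot} are strict at $\tau=0$, and Theorem \ref{thm:lwp} applies with the layers $\ell_i$ of Section \ref{sec:apri}. Let $T$ be any fast time such that the solution exists and satisfies \eqref{eq:boot} on $[0,T]$. We improve both inequalities, with conditions on $\e$ that do not involve $T$.

\medskip
\noindent{\bf The derivative bound.}
Proposition \ref{prop:improve} with $\alpha=\frac34$ gives $X(T)\le C\e^{3/4}\le\frac12\e^{1/2}$ for small $\e$.

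\medskip
\noindent{\bf The density bound.}
Take $\e$ so small that the error in Proposition \ref{prop:comp}, with $\alpha=\frac34$, is at most $1/(2K)$ whenever $s-s_0\le S$. Suppose that
\bq\label{eq:restart}
R^{-1}\le\rho_i\le R\quad\text{at the slow time }s_0=kS\le\e^2T .
\eq
This holds for $k=0$. Let $\bar\rho_i$ be the drift-diffusion solution starting from $\rho_i(s_0)$. If $\Gamma_D=\emptyset$, the masses are conserved, so the hypotheses of Proposition \ref{prop:dd} hold at every such time. The first bound in \eqref{eq:absorb} gives
\[
\frac3{2K}\le\rho_i\le\frac K2+\frac1{2K}\le\frac{3K}4\qquad\text{for }kS\le s\le\min\{(k+1)S,\e^2T\}.
\]
If $(k+1)S\le\e^2T$, the second bound in \eqref{eq:absorb} gives $(2K_0)^{-1}\le\rho_i\le2K_0$ at time $(k+1)S$. Hence \eqref{eq:restart} holds for $k+1$. By induction, the improved density bound holds on the whole interval.

\medskip
\noindent{\bf Continuation.}
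By continuity, \eqref{eq:boot} holds throughout the maximal interval of existence. For fixed $\e$, it bounds the $H^m(\Omega)$ norm of the solution and keeps the densities away from zero. It also gives $|u_i-\ell_i|\le C\e^{1/2}\le\frac12$. By Theorem \ref{thm:lwp}, the solution is global and unique.

\subsection{Uniform bounds}

Proposition \ref{prop:improve} now holds for every $T$. Hence $|v|\le C\e^\alpha$ and $|\nabla v|+|\nabla\rho|\le C\e^{\alpha-1}$. Together with \eqref{eq:layer}, this proves the bounds for $u$ in \eqref{eq:main-bd}.

The gradient bound also gives $|\rho(x)-\rho(x')|\le C|x-x'|^\alpha$ for $|x-x'|\le\e$. For $|x-x'|\ge\e$, the same inequality follows from \eqref{eq:aux-hol} and $|\rho-\tilde\rho|\le C\e^\alpha$. This completes the proof of Theorem \ref{thm:main}. \qed

\section{Proof of Theorem \ref{thm:main2}}\label{sec:p2}

\subsection{Density error}

Since \eqref{eq:boot} holds for every $T$, the density estimate in \eqref{eq:den-err} is Proposition \ref{prop:comp}. The estimate for the field follows by elliptic regularity.

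\subsection{Flux error}

We apply Lemma \ref{lem:lin} a second time, to the difference of the two solutions. Let $\chi=\chi(s)$ be a smooth cutoff, equal to $0$ for $s\le s_0+\delta/2$ and to $1$ for $s\ge s_0+\delta$. On $[0,s_0+S]$, set
\[
w:=\chi(r-\bar\rho),\qquad J^\sharp:=\chi(J-\bar J).
\]
By \eqref{eq:slow} and \eqref{eq:dd}, the pair $(w,J^\sharp)$ solves \eqref{eq:lin} with
\begin{align*}
f&=w+\chi'(\rho-\bar\rho),\qquad h=\chi\varpi,\\
g&=\chi\big(g_1-z(\rho\nabla\phi-\bar\rho\nabla\bar\phi)-\e^2\pa_s\bar J\big)+\e^2\chi'(J-\bar J).
\end{align*}
Constants may now depend on $\delta$ and $S$, but not on $s_0$. Let $\frac23<\alpha<1$. On the support of $\chi$ we have $e^{-\tau/2}\le C\e$. There $\bar J$ and its derivatives are bounded, by Proposition \ref{prop:dd}. Using \eqref{eq:den-err}, \eqref{eq:err} and $X\le C\e^\alpha$, we may take $N=C\e^{2\alpha-1}$. Lemma \ref{lem:lin} gives
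\[
\langle J^\sharp\rangle_{(s_0+S)/\e^2}\le C\e^{3\alpha-2}.
\]
Summing over cells yields $\|J-\bar J\|_{L^2(D)}\le C\e^{3\alpha-2}$. Since $\alpha$ is arbitrarily close to $1$, this is the first estimate in \eqref{eq:flux-err}.

In the fast variables, the $C^1$ norm of $J^\sharp$ is at most $C\e^{\alpha-1}$. On a cell, which has dimension $d+1$, interpolation gives
\[
\|J^\sharp\|_{L^\infty}\le C\|J^\sharp\|_{L^2}^{\frac2{d+3}}\|J^\sharp\|_{C^1}^{\frac{d+1}{d+3}}\le C\e^{\frac{2(3\alpha-2)-(d+1)(1-\alpha)}{d+3}} .
\]
The exponent tends to $2/(d+3)$ as $\alpha\to1$. This proves the second estimate in \eqref{eq:flux-err}. \qed

\section{Proof of Theorem \ref{thm:main3}}\label{sec:p3}

Let $B_i:=\frac12|u_i|^2+\log\rho_i+z_i\phi$. In the original variables, the momentum equation reads
\[
\pa_tu_i+\omega(u_i)u_i+\nabla B_i=-\nu\kappa_iu_i .
\]

\subsection{The steady state}

In case (a), we take the thermal equilibrium with the given masses, and put $\lambda=0$. It is a stationary solution of \eqref{eq:dd}, so it obeys the uniform bounds of Proposition \ref{prop:dd}.

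In case (b), we seek $(B_i,\phi)\in C^{2,1/2}(\overline\Omega)$ and set
\[
u_i=-\e\kappa_i^{-1}\nabla B_i,\qquad\rho_i=\exp\big(B_i-z_i\phi-\tfrac12|u_i|^2\big).
\]
The stationary problem is then
\[
\nabla\cdot(\rho_i\nabla B_i)=0,\qquad-\Delta\phi=\sum_iz_i\rho_i+b,
\]
with $B_i=\mu_i+z_i\lambda U$ and $\phi=\phi^e+\lambda U$ on $\Gamma_D$, and zero normal derivatives on $\Gamma_N$. It depends smoothly on $(\lambda,\e^2)$, and for $\lambda=0$ it is solved by $(\mu_i,\phi^e)$. The linearization at this solution is triangular, with diagonal entries $\nabla\cdot(\rho_i^e\nabla\,\cdot\,)$ and $-\Delta+\sum_i\rho^e_i$. It is therefore invertible.

For small $\lambda$ and $\e$, the implicit function theorem gives a solution, marked by a star, such that
\bq\label{eq:steady}
|\nabla B_i^*|+\nu|u_i^*|\le C|\lambda|,\qquad|\rho_i^*-\bar\rho_i^*|\le C\e^2 .
\eq
Here $\bar\rho_i^*$ is the solution for $\e=0$, which is a steady state of \eqref{eq:dd}. In case (a), \eqref{eq:steady} holds trivially with $\bar\rho_i^*=\rho_i^*$.

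\subsection{Large-time behavior}

Apply \eqref{eq:den-err} and \eqref{eq:absorb} on the interval $[s-S(K),s]$. After increasing $\nu_0$, and using also \eqref{eq:main-bd}, we obtain
\[
(2K_0)^{-1}\le\rho_i\le2K_0,\qquad|u_i|\le1\qquad\text{for }t\ge\nu S(K).
\]
In case (b), $K_0$ is independent of $M$ and of $\lambda\in[-1,1]$. The same is then true of the constants in the differential inequalities below.

Primes denote differences from the steady state. We put $j':=\rho u-\rho^*u^*=\rho u'+\rho'u^*$. For each carrier,
\[
\pa_t\rho'+\nabla\cdot j'=0,\qquad\pa_tu'+\omega(u)u+\nabla B'=-\nu\kappa u',
\]
with $B'=0$ on $\Gamma_D$ and $j'\cdot n=0$ on $\Gamma_N$. We write $\|\cdot\|$ for the $L^2(\Omega)$ norm, summed over the carriers. Following \cite{EG23}, we use the relative energy in the variables $(\rho,u)$:
\[
\calH:=\sum_i\int_\Omega\Big(\frac12\rho_i|u_i'|^2+\rho_i'u_i^*\cdot u_i'+\rho_i\log\frac{\rho_i}{\rho_i^*}-\rho_i'\Big)dx+\frac12\int_\Omega|\nabla\phi'|^2dx .
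\]
It is equivalent to $\|\rho'\|^2+\|u'\|^2$, and its variational derivatives are $B_i'$ and $j_i'$. Moreover $j'\cdot\omega(u)u=0$, because $j'=\rho u$ in case (a) and $\omega(u)=0$ in case (b). Using \eqref{eq:steady}, we get
\bq\label{eq:H}
\frac{d\calH}{dt}=-\nu\sum_i\kappa_i\int_\Omega j_i'\cdot u_i'\,dx\le-c\nu\|u'\|^2+\frac{C\lambda^2}\nu\|\rho'\|^2 .
\eq

To recover dissipation for the densities we add a cross term, as in \cite{CJ26}:
\[
\calI:=\sum_i\int_\Omega u_i'\cdot\nabla A^{-1}\rho_i'\,dx .
\]
It is well defined in case (a) because $\rho_i'$ has mean zero. We have
\[
\sum_i\int_\Omega\nabla B_i'\cdot\nabla A^{-1}\rho_i'\,dx=\sum_i\int_\Omega B_i'\rho_i'\,dx\ge c\|\rho'\|^2+\|\nabla\phi'\|^2-C\|u'\|^2 .
\]
Also $\pa_t\nabla A^{-1}\rho'=\nabla A^{-1}\nabla^*j'$ is an orthogonal projection of $j'$. Finally $|\omega(u)|\le C$ in the original variables, by \eqref{eq:vort} and \eqref{eq:layer}; this term occurs only in case (a). Young's inequality gives
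\bq\label{eq:cross}
\frac{d\calI}{dt}\le-c\|\rho'\|^2+C\nu^2\|u'\|^2 .
\eq

Choose first $\delta$ and then $\lambda_0$ small. The functional $\calH+\delta\nu^{-1}\calI$ is equivalent to $\calH$, and by \eqref{eq:H} and \eqref{eq:cross} its derivative is at most $-c\nu^{-1}\calH$. Hence $\|\rho'\|+\|u'\|\le Ce^{-ct/\nu}$ for $t\ge\nu S(K)$. This extends to $t\ge0$ by enlarging $C$. Interpolation with the H\"older bounds \eqref{eq:main-bd} gives the decay in $L^\infty$.

\subsection{The limit for all times}

Let primes now denote differences between the drift-diffusion solution and its steady state, and let $\bar B_i:=\log\bar\rho_i+z_i\bar\phi$. Let $\bar\calH$ be the corresponding functional $\calH$ without the velocity terms. For $s\ge S(K)$,
\[
\frac{d\bar\calH}{ds}=-\sum_i\kappa_i^{-1}\int_\Omega\big(\bar\rho_i\nabla\bar B_i'+\bar\rho_i'\nabla\bar B_i^*\big)\cdot\nabla\bar B_i'\,dx\le-c\|\nabla\bar B'\|^2+C\lambda^2\|\bar\rho'\|^2 .
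\]
Poincar\'e's inequality gives
\[
c\|\bar\rho'\|^2\le\sum_i\int_\Omega\bar B_i'\bar\rho_i'\,dx\le C\|\nabla\bar B'\|\,\|\bar\rho'\| .
\]
For small $\lambda_0$, the functional $\bar\calH$ therefore decays exponentially. By interpolation, $\|\bar\rho_i(s)-\bar\rho_i^*\|_{L^\infty}\le Ce^{-cs}$.

Combining the two decay estimates with \eqref{eq:steady} and \eqref{eq:den-err}, we obtain, in the notation of the theorem,
\[
\|\rho_i(\nu s)-\bar\rho_i(s)\|_{L^\infty}\le C\min\big\{e^{Cs}\nu^{-1/2},\ e^{-cs}+\nu^{-2}\big\}.
\]
We use the first bound for $s\le(4C)^{-1}\log\nu$ and the second for larger $s$. This completes the proof of Theorem \ref{thm:main3}. \qed

\end{document}
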